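\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\e}{\varepsilon}
\newcommand{\tN}{\widetilde N}
\newcommand{\rf}{\mathrm f}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A short construction of flattening solitary waves]{A short construction of flattening solitary waves for the mass critical generalized KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martel and Pilod proved that for every $\nu\in(0,\frac13)$, the equation
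$\partial_tu+\partial_x(\partial_x^2u+u^5)=0$ has global solutions, starting arbitrarily close in $H^1$ to the ground state, which contain a solitary wave of width $t^\nu$.
We give a short proof of their theorem for the whole range of exponents.
The tail that forces the flattening is kept independent of time, so that its nonlinear evolution is never studied.
The ansatz has one corrector and no parameter besides scale and position.
The remainder is controlled by one weighted functional, and the unstable direction by a local energy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main result}
This note concerns real-valued solutions of the mass critical generalized Korteweg--de Vries equation
\begin{equation}\label{gkdv}
\partial_tu+\partial_x\big(\partial_x^2u+u^5\big)=0,\quad (t,x)\in\R\times\R .
\end{equation}
The equation is invariant under translations and under the scaling $u\mapsto\lambda^{\frac12}u(\lambda^3t,\lambda x)$. Its mass and energy are
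\[
M(u)=\int u^2,\qquad E(u)=\frac12\int u_x^2-\frac16\int u^6 .
\]
We use the following facts on the Cauchy problem \cite{Kato,KPV}. Each $u_0\in H^1(\R)$ generates a maximal solution $u\in\mathcal C([0,T),H^1)$, which conserves $M$ and $E$ and is unbounded in $H^1$ if $T<\infty$. For $t<T$, the data-to-solution map is continuous from a neighborhood of $u_0$ in $H^1$ to $\mathcal C([0,t],H^1)$. If $u_0$ is a Schwartz function, then $u$ is smooth in time with values in the Schwartz space.

The ground state $Q(x)=(3\sech^2(2x))^{1/4}$ solves $Q''+Q^5=Q$, has zero energy, and generates the solitary wave $Q(x-t)$. The behavior of nearby solutions depends on the decay of the data on the right.
\begin{itemize}
\item Under sufficient decay, a solution blows up at the rate $(T-t)^{-1}$, converges locally to a soliton, or leaves the neighborhood of the solitons \cite{MMR1,MMNR}.
\item A slowly decaying tail in front of the soliton produces other blow-up rates. This mechanism was found by Martel, Merle and Rapha\"el \cite{MMR3}. It was developed by Manatova \cite{Man}, and by Bozgan \cite{Boz} for the Zakharov--Kuznetsov equation. Related constructions give blowup at a finite point \cite{MP24,MP26}.
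\item A tail can also make the soliton spread out, as shown by Martel and Pilod \cite{MP20}. Flattening bubbles were known before for the energy critical wave equation \cite{DK} and for a saturated perturbation of \eqref{gkdv} \cite{Lan}.
\end{itemize}
Our purpose is to give a simpler proof of the main result of \cite{MP20}.

\begin{theorem}[Martel--Pilod]\label{th:1}
Let $\frac13<\beta<1$ and $\delta>0$. One can find $T_\delta>0$ and a solution $u\in\mathcal C([0,\infty),H^1(\R))$ of \eqref{gkdv} with $\|u(0)-Q\|_{H^1}\le\delta$, of the form
\[
u(t,x)=\frac1{\ell^{\frac12}(t)}Q\left(\frac{x-x(t)}{\ell(t)}\right)+w(t,x),
\]
such that
\begin{equation}\label{th:param}
\ell(t)\sim\left(\frac t{T_\delta}\right)^{\frac{1-\beta}2},\quad
x(t)\sim\frac{T_\delta}\beta\left(\frac t{T_\delta}\right)^\beta\quad\mbox{as $t\to+\infty$,}
\end{equation}
and
\begin{equation}\label{th:w}
\sup_{t\ge0}\|w(t)\|_{H^1}\le\delta,\qquad\lim_{t\to+\infty}\|w(t)\|_{H^1(x>\frac12x(t))}=0 .
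\end{equation}
\end{theorem}

\begin{remark}
Besides the Cauchy theory, the proof quotes only Lemma~\ref{le:L}, which lists classical facts on two explicit Schr\"odinger operators and is also the starting point of \cite{MP20}. No result of \cite{MP20} is used. The following parts of the original argument are no longer needed: the pointwise description of the evolved tail by induction on weighted Sobolev norms; the localized profiles $Q_b$, with their modulation parameter and its refined equation; and the separate monotonicity argument leading to the limit in \eqref{th:w}.
\end{remark}

\begin{remark}
As in \cite[Section 5.2]{MP20}, the construction tolerates small perturbations of the data, provided that one real parameter is adjusted; see Proposition~\ref{pr:shoot}. The two classes of perturbations differ. Ours has a polynomial weight instead of an exponential one, but the weight also bears on the derivative.
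\end{remark}

\subsection*{Notation}
The norm and scalar product of $L^2(\R)$ are written $\|\cdot\|$ and $(\cdot,\cdot)$, and $x_+=\max(x,0)$. Set
\[
\Lambda g=\tfrac12g+yg',\qquad \cL g=-g''+g-5Q^4g .
\]
Let $\cY$ be the space of smooth functions which, with all their derivatives, are $O(e^{-3|y|/4})$. Fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[\frac34,\infty)$. Given $\beta\in(\frac13,1)$, let
\[
\gamma=\frac{1-\beta}{2\beta}\in(0,1),\qquad \theta=1-\frac\gamma2\in\Big(\frac12,1\Big).
\]
There are two large parameters. First $B\ge100$ is fixed in Proposition~\ref{pr:F}, and then $A$ is taken large depending on $\beta$ and $B$. The constants $c,C>0$ and those implicit in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $\beta$. We write $C_B$ for a constant that may depend on $B$, as long as $B$ is not fixed. The symbol $o(1)$ stands for a quantity that tends to $0$ as $A\to\infty$, uniformly in time and in the data.

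\subsection{Strategy of the proof}
Let $\lambda$ and $\sigma$ be the scale and position of the soliton, and let $y=(x-\sigma)/\lambda$. The small quantity of the problem is $p=\lambda/\sigma$.

\smallskip
\noindent(i) \emph{A stationary tail which changes sign at the soliton.}
We use the ansatz
\[
u(t,x)\approx\lambda^{-\frac12}Q(y)+f(x)Z(y),
\]
where $f$ does not depend on time and $Z$ is a bounded odd solution of $(\cL Z)'=-2\Lambda Q$. Formally, the terms of order $p$ cancel if
\[
\frac{d\sigma}{dt}=\lambda^{-2},\qquad\frac{d\lambda^{1/2}}{d\sigma}=f(\sigma).
\]
Thus $f=h'$ with $h(x)=(x/A)^{\gamma/2}$ should give $\lambda=(\sigma/A)^\gamma$, which is the regime \eqref{th:param}. The forcing by a tail comes from \cite{MMR3,MP20}, and the scale is also viewed as a function of the position in \cite{Boz}. The odd corrector, multiplied by a background function, appears in \cite{MP26}, following \cite{MP24}. In all of \cite{MMR3,MP20,Man,MP26,Boz}, the background is an exact solution, whose evolution has to be described.

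\smallskip
\noindent(ii) \emph{Energy estimates with a power weight.}
The remainder is estimated with the weight $(3x/\sigma-1)_+^6$. It vanishes for $x<\sigma/3$, so the region where the stationary tail is a poor approximation is not seen. It grows slowly enough to accept the error $f'''$. Its decrease in time gives a decay rate, and it controls the whole region $x>\sigma/2$ at once. A small step at the soliton brings in the virial estimate of \cite{MM00}. The combination of energy, virial and Kato smoothing in one functional is due to \cite{MMR1}; see also \cite{Man} for the use of power weights.

\smallskip
\noindent(iii) \emph{Control of the instability.}
The unstable coordinate is the component of the remainder along $Q$. At main order it equals $-\lambda^2e$, where $e$ is the energy of $u$ to the right of $\sigma/2$. This localizes a relation that goes back to \cite{MM01}. The flux of $e$ is bounded by the dissipation obtained in (ii), so no differential equation for the unstable coordinate has to be computed. A one-dimensional shooting argument concludes, as in \cite{CMM,MP20}.

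\section{Decomposition around the soliton}\label{S:2}

\subsection{Linearized operator}
Let $\Pi$ be the orthogonal projection of $L^2$ onto the span of $Q$, $\Lambda Q$ and $y\Lambda Q$.

\begin{lemma}\label{le:L}
The following properties hold.
\begin{itemize}
\item[(i)] The kernel of $\cL$ is spanned by $Q'$ and its essential spectrum is $[1,\infty)$. Moreover, $\cL\Lambda Q=-2Q$, $(Q,\Lambda Q)=0$ and $(Q',y\Lambda Q)=\|\Lambda Q\|^2$.
\item[(ii)] For all $v\in H^1$, $(\cL v,v)\ge c\|v\|_{H^1}^2-C\|\Pi v\|^2$.
\item[(iii)] For all $v\in H^1$,
\[
H(v):=\int\big(3v_y^2+v^2-5Q^4v^2+20yQ^3Q'v^2\big)\ge c\|v\|_{H^1}^2-C\|\Pi v\|^2 .
\]
\end{itemize}
\end{lemma}

For (i) and (ii), see \cite{Wei} and \cite[Lemma 2.1]{MMR1}. Part (iii) is \cite[Proposition 4]{MM00}, recalled in this form in \cite[proof of Lemma 3.5]{CM}.

\begin{lemma}\label{le:Z}
There is a bounded odd function $Z$ with $Z'\in\cY$ such that
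\[
(\cL Z)'=-2\Lambda Q,\qquad (Z,Q)=(Z,\Lambda Q)=(Z,y\Lambda Q)=0 .
\]
\end{lemma}

\begin{proof}
Let $Z_0=-2\int_0^y\Lambda Q$. The function $g=Z_0-\cL Z_0=Z_0''+5Q^4Z_0$ is odd and belongs to $\cY$, and $(g,Q')=(Z_0,Q')=2(\Lambda Q,Q)=0$. Hence $\cL Z_1=g$ has an odd solution $Z_1\in H^2$. It belongs to $\cY$ because $Z_1=\frac12e^{-|y|}*(g+5Q^4Z_1)$. Take $Z=Z_0+Z_1+kQ'$, with $k\in\R$ chosen so that $(Z,y\Lambda Q)=0$. The other two relations hold by parity.
\end{proof}

\subsection{Definition of the tail and of the initial data}
For $x>0$, let
\[
h(x)=(x/A)^{\frac\gamma2},\qquad f(x)=\chi(x/A)h'(x),
\]
and extend $f$ by zero. Then
\begin{equation}\label{tail}
f=0\ \mbox{ for }x\le\tfrac A2,\qquad |f^{(j)}(x)|\lesssim h(x)x^{-1-j}\ \mbox{ for }x>0,\ 0\le j\le4 .
\end{equation}
Since $\gamma<1$, this implies $\|f\|_{H^1}^2\lesssim A^{-1}$ and $\|f'\|_{L^\infty}\lesssim A^{-2}$. Let $\mu\in\R$ and $\e_0\in H^1$ satisfy
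\begin{equation}\label{data1}
|\mu|\le\tfrac34A^{-\frac74},\qquad\int(1+y_+^6)\big(\e_0^2+(\e_0')^2\big)<A^{-4}.
\end{equation}
The choice $\e_0=0$ is enough for Theorem~\ref{th:1}. Let $u$ be the solution of \eqref{gkdv} with initial data
\begin{equation}\label{data2}
u_0(A+\cdot)=Q+\mu\frac Q{\|Q\|^2}+(1-\Pi)\big(f(A+\cdot)Z+\e_0\big).
\end{equation}

\subsection{Modulation and bootstrap estimates}
For small $\alpha>0$, let $\cT$ be the set of $u\in L^2$ for which there are $\lambda>0$ and $\sigma\in\R$ such that $\rho=\lambda^{\frac12}u(\sigma+\lambda\,\cdot)-Q$ satisfies
\begin{equation}\label{ortho}
\|\rho\|<\alpha,\qquad(\rho,\Lambda Q)=(\rho,y\Lambda Q)=0 .
\end{equation}
At $u=Q$, the Jacobian matrix of the two scalar products with respect to $(\lambda,\sigma)$ is $\|\Lambda Q\|^2\,\mathrm{Id}$. By the usual application of the implicit function theorem, we can fix $\alpha$ so that $\cT$ is open and $(\lambda,\sigma)$ is unique, continuous in $u$, and $\mathcal C^1$ in time along $H^1$ solutions.

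While $u(t)\in\cT$, we use the variables $y=(x-\sigma)/\lambda$ and $s=\int_0^t\lambda^{-3}$, and we set
\begin{gather*}
U=\lambda^{\frac12}u=Q+\rho,\qquad F=\lambda^{\frac12}f(\sigma+\lambda y),\qquad W=Q+FZ,\qquad\e=U-W,\\
p=\frac\lambda\sigma,\qquad a=(\rho,Q),\qquad r=F(s,0),\qquad z=\Big(1+\frac32py\Big)_+=\frac12\Big(\frac{3x}\sigma-1\Big)_+ .
\end{gather*}
Two regions will be used:
\[
\Omega=\{x>\sigma/2\}=\{z>1/4\},\qquad I=\{|y|<p^{-\frac12}\}.
\]
Let $T^\star$ be the supremum of the times $T$ such that on $[0,T]$, the solution exists, belongs to $\cT$ and satisfies
\begin{equation}\label{BS}
\sigma>\frac A2,\qquad\frac12<\frac{\lambda^{\frac12}}{h(\sigma)}<2,\qquad\|\e\|_{H^1(\Omega)}<p^{\frac98},\qquad|a|<p^{\frac74}.
\end{equation}
At $t=0$, we have $\lambda=1$, $\sigma=A$, $a=\mu$ and $\|\rho\|_{H^1}^2\lesssim A^{-1}$. Moreover,
\[
\e(0)=\mu\|Q\|^{-2}Q+(1-\Pi)\e_0-\Pi\big(f(A+\cdot)Z\big).
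\]
The last term is $O(A^{-2})$, by Lemma~\ref{le:Z} and $|f(A+y)-f(A)|\lesssim A^{-2}|y|$. Thus
\begin{equation}\label{init}
\int(1+y_+^6)(\e_y^2+\e^2)(0)\lesssim A^{-\frac72},
\end{equation}
and $T^\star>0$. The inequalities \eqref{BS} are strict and involve only quantities that are continuous on $H^1$. Hence, if they hold on $[0,T]$, they also hold on $[0,T]$ after a small change of $u_0$ and $f$ in $H^1$.

From now on, we work on $[0,T^\star)$.

\begin{lemma}\label{le:basic}
The following estimates hold:
\begin{gather}
p\simeq A^{-1}(\sigma/A)^{\gamma-1}\lesssim A^{-1},\qquad1\lesssim\lambda\lesssim p^{-\frac\gamma{1-\gamma}},\label{e:p}\\
|\partial_y^jF|\lesssim p^{1+j}(1+z)^{-\theta-j}\quad\mbox{where $z>0$, for $0\le j\le4$,}\label{e:F}\\
\|\e\|_{L^\infty(\Omega)}+\|\rho\|_{L^\infty(\Omega)}+\|\rho_y\|_{L^2(\Omega)}+\|\rho\|_{L^2(\Omega)}^2\lesssim p,\label{e:Omega}\\
\|\rho\|^2+\|\e\|^2+\lambda^{-2}\big(\|\rho_y\|^2+\|\e_y\|^2\big)\lesssim A^{-1}.\label{e:global}
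\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{e:p} follows from $\lambda\simeq(\sigma/A)^\gamma$. Estimate \eqref{e:F} follows from \eqref{tail}, since $x/\sigma\simeq1+z$ where $z>0$. As $\rho=FZ+\e$ and $2\theta>1$, \eqref{e:F} and \eqref{BS} give \eqref{e:Omega}.

By the conservation laws and $E(Q)=0$,
\[
M(u_0)-M(Q)=2a+\|\rho\|^2,\qquad\lambda^2E(u_0)=-a+\frac12\|\rho_y\|^2+O\Big(\int Q^4\rho^2+\rho^6\Big).
\]
At $t=0$, these identities show that $M(u_0)-M(Q)$ and $E(u_0)$ are $O(A^{-1})$. At later times, the first one gives $\|\rho\|^2\lesssim A^{-1}$. The second one, together with $\int\rho^6\lesssim\|\rho\|^4\|\rho_y\|^2$, gives $\|\rho_y\|^2\lesssim\lambda^2A^{-1}$. The same bounds hold for $FZ$, hence for $\e$.
\end{proof}

\begin{remark}[Localization]\label{rk:loc}
By \eqref{e:p} and \eqref{e:global}, the $H^1$ norms of $\rho$ and $\e$ are bounded by a fixed power of $p^{-1}$. Therefore, in each integral below that has an exponentially decaying factor, the complement of $I$ contributes $O(p^{10})$. On $I$, we have
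\[
z=1+O(p^{\frac12}),\qquad|\e|+|W-Q|\lesssim p,\qquad|F-r|\lesssim p^2|y| .
\]
\end{remark}

In particular, for each $g\in\cY$,
\begin{equation}\label{e:rhog}
(\rho,g)=r(Z,g)+(\e,g)+O(p^2).
\end{equation}
By Lemma~\ref{le:Z}, \eqref{ortho} and \eqref{BS}, it follows that
\begin{equation}\label{e:Pi}
\|\Pi\e\|\lesssim p^{\frac74}.
\end{equation}
Define
\[
\zeta=\sech\Big(\frac yB\Big),\quad D=\int\zeta^2(\e_y^2+\e^2),\quad b=\frac{\lambda_s}\lambda,\quad m_1=b-2r,\quad m_2=\frac{\sigma_s}\lambda-1 .
\]

\begin{lemma}[Modulation estimates]\label{le:mod}
We have
\begin{equation}\label{e:m}
|m_1|+|m_2|\lesssim D^{\frac12}+p^2\lesssim p^{\frac98}.
\end{equation}
The functions $\lambda$ and $\sigma$ are increasing, $b\simeq p$, and
\begin{equation}\label{e:law}
\frac{d\lambda^{1/2}}{d\sigma}=\big(1+O(p^{\frac18})\big)h'(\sigma),\qquad\lambda^{\frac12}=\big(1+O(A^{-\frac18})\big)h(\sigma).
\end{equation}
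Moreover, for $0\le s_1\le s_2$,
\begin{equation}\label{e:int}
p(s_2)\lesssim p(s_1),\qquad\int_0^{s_1}p^{\frac12}\,ds\lesssim p^{-\frac12}(s_1),\qquad\int_{s_1}^{s_2}p^{\frac72}\,ds\lesssim p^{\frac52}(s_1).
\end{equation}
\end{lemma}

\begin{proof}
In the rescaled variables, \eqref{gkdv} reads
\[
U_s=b\Lambda U+m_2U_y+(\cL\rho)_y-(U^5-Q^5-5Q^4\rho)_y .
\]
Take the scalar product with $g\in\{\Lambda Q,y\Lambda Q\}$. The left side vanishes by \eqref{ortho}, and the last term gives $O(p^2)$. By \eqref{e:rhog} and Lemma~\ref{le:Z},
\[
((\cL\rho)_y,g)=-(\rho,\cL g')=-2r(\Lambda Q,g)+O(D^{\frac12}+p^2).
\]
Since $|r|\lesssim p$, we obtain
\[
|m_1(\Lambda Q,g)+m_2(Q',g)|\lesssim D^{\frac12}+p^2+p(|m_1|+|m_2|).
\]
For the two choices of $g$, the left side equals $\|\Lambda Q\|^2|m_1|$ and $\|\Lambda Q\|^2|m_2|$. As $D\lesssim p^{9/4}$ by \eqref{BS}, this proves \eqref{e:m}.

It follows that $\sigma_s>0$, so $\sigma\ge A$ and $r=\lambda^{\frac12}h'(\sigma)\simeq p$. Hence $b\simeq p$ and
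\[
\frac{d\lambda^{1/2}}{d\sigma}=\frac{b}{2\lambda^{1/2}(1+m_2)}=\frac{1+m_1/(2r)}{1+m_2}\,h'(\sigma).
\]
This gives \eqref{e:law}, since $\lambda(0)=h(A)=1$. Finally, \eqref{e:int} follows from $ds\simeq d\sigma/(p\sigma)$ and $p\simeq A^{-\gamma}\sigma^{\gamma-1}$.
\end{proof}

\subsection{Equation of the remainder}
For a function $g(s,y)$, let
\[
\dot g=g_s-(by+1+m_2)g_y,\qquad\cD g=\dot g-\tfrac b2g .
\]
Thus $\dot g=\lambda^3\partial_tg$ and $\cD g=\lambda^{\frac72}\partial_t(\lambda^{-\frac12}g)$, where $\partial_t$ is taken at fixed $x$. We have $\cD U+(U_{yy}+U^5)_y=0$, and $\cD F=0$ because $f$ is stationary. Hence
\begin{equation}\label{e:DW}
\cD W=-b\Lambda Q-(1+m_2)Q'-(by+1+m_2)FZ',
\end{equation}
and
\begin{equation}\label{eq:eps}
\cD\e+(\e_{yy}+N)_y=-\Psi,\qquad N=(W+\e)^5-W^5,\qquad\Psi=\cD W+(W_{yy}+W^5)_y .
\end{equation}

\begin{lemma}\label{le:Psi}
We have $\Psi=-m_1\Lambda Q-m_2Q'+\cR$, with
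\begin{equation}\label{e:R}
|\cR|+|\cR_y|\lesssim p^2e^{-\frac{|y|}2}+p^4(1+z)^{-3-\theta}\quad\mbox{where $z>0$.}
\end{equation}
\end{lemma}

\begin{proof}
Using \eqref{e:DW}, $Q''+Q^5=Q$ and $Z'''-Z'+(5Q^4Z)'=2\Lambda Q$, we find
\begin{align*}
\cR&=2(F-r)\Lambda Q-(by+m_2)FZ'+F_y(3Z''+5Q^4Z)+3F_{yy}Z'\\
&\quad+F_{yyy}Z+(W^5-Q^5-5Q^4FZ)_y .
\end{align*}
We apply \eqref{e:F}, which also gives $|F-r|\lesssim p^2|y|$ where $z>0$. Apart from $F_{yyy}Z$ and $5F^4F_yZ^5$, every term is $O(p^2e^{-|y|/2})$, and so is its derivative. These two terms and their derivatives satisfy \eqref{e:R}, because $5\theta+1>3+\theta$.
\end{proof}

\section{Energy estimates}\label{S:3}

Define the weighted norm of the remainder and the local energy of the solution by
\[
\cN^2=\int z^6(\e_y^2+\e^2)\,dy,\qquad e=\int\chi\Big(\frac x\sigma\Big)\Big(\frac12u_x^2-\frac16u^6\Big)dx .
\]
This section is devoted to the following estimates.

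\begin{proposition}\label{pr:main}
For $A$ large, on $[0,T^\star)$,
\begin{equation}\label{main1}
\cN\lesssim p^{\frac54},\qquad|\lambda^2e+a|\lesssim p^2,
\end{equation}
and for $0\le t_1\le t_2<T^\star$,
\begin{equation}\label{main2}
|e(t_2)-e(t_1)|\lesssim\lambda^{-2}(t_1)\,p^{\frac52}(t_1).
\end{equation}
\end{proposition}

It is enough to treat the case where $f$ and $u(t)$ are Schwartz functions. Indeed, the only properties of $f$ used in Sections~\ref{S:2} and~\ref{S:3} are \eqref{tail} and $f(\sigma)=h'(\sigma)$. Fix $t_2<T^\star$. In \eqref{data2}, replace $f$ by $(1-\chi(x/n))f$, and $\e_0$ by functions of $\mathcal C_c^\infty$ that satisfy \eqref{data1} and converge to $\e_0$ in $H^1$. For large $n$, the two properties of $f$ hold uniformly, and \eqref{BS} holds on $[0,t_2]$. The estimates \eqref{main1} and \eqref{main2} then pass to the limit by continuous dependence in $H^1$ and Fatou's lemma. We make this assumption in the rest of the section.

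\subsection{Weighted identities}
Let
\[
G=\tfrac16\big[(W+\e)^6-W^6-6W^5\e\big],\qquad\tN=N-5W^4\e,
\]
so that $\partial_\e G=N$ and $\partial_WG=\tN$. For weights $\phi(s,y)$ and $\psi(s,y)$ of polynomial growth, \eqref{eq:eps} gives the following versions of Kato's identity \cite{Kato}:
\begin{equation}\label{id:M}
\frac d{ds}\int\phi\e^2=\int(\dot\phi+\phi_{yyy})\e^2+\int\phi_y(2\e N-2G-3\e_y^2)-2\int\phi(\tN W_y+\e\Psi),
\end{equation}
\begin{equation}\label{id:E}
\begin{aligned}
\frac d{ds}\int\psi(\e_y^2-2G)&=\int(\dot\psi+2b\psi)(\e_y^2-2G)+\int\psi_{yyy}\e_y^2\\
&\quad-\int\psi_y\big[(\e_{yy}+N)^2+2\e_{yy}^2-2\e_yN_y\big]\\
&\quad-2\int\psi\big(\tN\,\cD W+\e_y\Psi_y-N\Psi\big).
\end{aligned}
\end{equation}
They are most easily checked in the variables $(t,x)$, where the second integral carries a factor $\lambda^2$ that produces the term $2b\psi$. For \eqref{id:M}, integrate by parts using $G_y=N\e_y+\tN W_y$. For \eqref{id:E}, write $\cD\e=V_y-\Psi$ with $V=-\e_{yy}-N$, and use
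\[
2\int\psi(\e_yV_{yy}-NV_y)=2\int(\psi V-\psi_y\e_y)V_y=-\int\psi_yV^2+2\int\psi_y\e_y(\e_{yyy}+N_y).
\]

We also need two weighted Gagliardo--Nirenberg inequalities, in the spirit of \cite[Lemma~6]{Merle}. For a $\mathcal C^1$ weight $g\ge0$,
\begin{equation}\label{GN}
\int g^2\e^6\lesssim\|\e\|^4\int\big(g^2\e_y^2+g_y^2\e^2\big),\qquad
\int g^2\e^4\e_y^2\lesssim\|\e\|^4\int\big(g^2\e_{yy}^2+g_y^2\e_y^2\big).
\end{equation}
To prove them, integrate the derivatives of $g\e^2$ and $g\e\e_y$, and use $\int g\e_y^2=-\int\e(g\e_y)_y$. This gives $\|g\e^2\|_{L^\infty}\lesssim\|\e\|(\|g\e_y\|+\|g_y\e\|)$ and $\|g\e\e_y\|_{L^\infty}\lesssim\|\e\|(\|g\e_{yy}\|+\|g_y\e_y\|)$. It remains to square these bounds and multiply them by $\|\e\|^2$.

\subsection{The energy-virial functional}
Set
\[
\psi=z^6,\qquad\Theta=1+\frac1B\tanh\Big(\frac yB\Big),\qquad\cF=\int\psi\big(\e_y^2+\Theta\e^2-2G\big),
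\]
and
\[
K=p\int\big[z^5\e_{yy}^2+(z^5+z^6)(\e_y^2+\e^2)\big].
\]

\begin{proposition}\label{pr:F}
There is $B\ge100$ such that the following holds for all large $A$.
\begin{enumerate}
\item Time variation:
\begin{equation}\label{dF}
p^3\big(p^{-3}\cF\big)_s+\tfrac12K\le Cp^{\frac72}.
\end{equation}
\item Coercivity:
\begin{equation}\label{coF}
c\,\cN^2-Cp^{\frac72}\le\cF\le C\cN^2+Cp^{\frac72}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\kappa=\sigma_s/\sigma=p(1+m_2)$. Then $p_s/p=b-\kappa$. Where $z>0$, we have $\dot z=-\kappa(z+\frac12)$ and $z_y=\frac32p$. Therefore
\begin{equation}\label{weights}
\omega:=\dot\psi+(3\kappa-b)\psi=-3\kappa(z^5+z^6)-bz^6,\qquad\psi_y=9pz^5,\qquad|\psi_{yyy}|\lesssim p^3z^3 .
\end{equation}
Adding \eqref{id:E}, \eqref{id:M} with $\phi=\psi\Theta$, and $3(\kappa-b)\cF$, we obtain $p^3(p^{-3}\cF)_s=\rf_1+\rf_2+\rf_3+\rf_4$, where
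\begin{align*}
\rf_1&=\int(\omega+\psi_{yyy})(\e_y^2+\Theta\e^2)-2b\int\psi\Theta\e^2-\int\psi_y\big[(\e_{yy}+N)^2+2\e_{yy}^2+3\Theta\e_y^2\big],\\
\rf_2&=-2\int\omega G+2\int\psi_y\big[\e_yN_y+\Theta(\e N-G)\big],\\
\rf_3&=\int\big[\psi\dot\Theta+(\psi\Theta)_{yyy}-\Theta\psi_{yyy}\big]\e^2+\int\psi\Theta'(2\e N-2G-3\e_y^2)-2\int\psi\tN(\cD W+\Theta W_y),\\
\rf_4&=-2\int\psi\big(\e_y\Psi_y+\Theta\e\Psi-N\Psi\big).
\end{align*}
We call \emph{negligible}, and denote by $\mathrm n$, any term bounded in absolute value by
\[
o(1)(K+D)+C_Bp^{\frac72}.
\]

\smallskip
\noindent\emph{Two families of negligible terms.} We claim that
\begin{equation}\label{negl}
p^3\int(z^3+z^4)(\e_y^2+\e^2)=\mathrm n,\qquad p\int\big[(z^5+z^6)\e^6+z^5\e^4\e_y^2\big]=\mathrm n .
\end{equation}
Since $p^3z^3\le p^2z^6+p^4$, we have $p^3\int z^3\e^2\lesssim pK+p^4$. Integrating by parts and using $z\le1+z^5$, we also have
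\[
p^3\int z^3\e_y^2=p^3\int\Big(\frac12(z^3)_{yy}\e^2-z^3\e\e_{yy}\Big)\lesssim p^2\int z^5\e_{yy}^2+p^4\int z\e^2\lesssim pK+p^4 .
\]
As $z^4\le z^3+z^5$, the first claim follows. The second one follows from the first, from \eqref{GN} with $g=z^{5/2}$ and $g=z^3$, and from $\|\e\|=o(1)$.

\smallskip
\noindent\emph{Estimate of $\rf_1$.} Since $b>0$, \eqref{weights} gives $\omega\le-2p(z^5+z^6)$. Using $\Theta\ge\frac12$ and \eqref{negl}, we get
\[
\rf_1\le-K+\mathrm n .
\]

\smallskip
\noindent\emph{Estimate of $\rf_2$.} Where $z>0$, we have $|W|+|W_y|\lesssim q:=e^{-|y|/2}+p$. By Young's inequality,
\begin{gather*}
|G|+|\e N|\lesssim(q^4+\e^4)\e^2,\\
|\e_yN_y|\lesssim(q^4+\e^4)\e_y^2+(q^4|\e|+q\e^4)|\e_y|\lesssim(q^4+\e^4)(\e_y^2+\e^2).
\end{gather*}
Moreover, $|\omega|\lesssim p(z^5+z^6)$ and $\psi_y=9pz^5$. The terms containing $q^4$ thus contribute $O(pD+p^4K)$, and the other ones appear in \eqref{negl}. Hence $\rf_2=\mathrm n$.

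\smallskip
\noindent\emph{Estimate of $\rf_3$.} Write $W_y=(Q'+FZ')+F_yZ$. The contribution of $F_yZ$ is at most $Cp^2\int\psi(\e^2+\e^6)=\mathrm n$. All the other terms have an exponentially decaying factor, so Remark~\ref{rk:loc} applies. On $I$, by \eqref{e:DW} and Taylor expansion,
\begin{gather*}
\psi\dot\Theta+(\psi\Theta)_{yyy}-\Theta\psi_{yyy}=-\Theta'+\Theta'''+o(1)\zeta^2,\\
\cD W+\Theta(Q'+FZ')=(\Theta-1)Q'+O(pe^{-\frac{|y|}2}),\\
2\e N-2G=(5Q^4+O(p))\e^2,\qquad\tN=(10Q^3+O(p))\e^2 .
\end{gather*}
Therefore
\[
\rf_3=-\int\Theta'\big(3\e_y^2+\e^2-5Q^4\e^2\big)-20\int(\Theta-1)Q^3Q'\e^2+\int\Theta'''\e^2+\mathrm n .
\]
Now let $v=\zeta\e$, and note that
\[
\Theta'=\frac{\zeta^2}{B^2},\qquad|\zeta'|\le\frac\zeta B,\qquad|\Theta'''|\lesssim\frac{\zeta^2}{B^4},\qquad\Big|\Theta-1-\frac{y\zeta^2}{B^2}\Big|\lesssim\frac{|y|^3}{B^4}.
\]
It follows that $\rf_3=-B^{-2}H(v)+O(B^{-3})D+\mathrm n$ and that $\|v\|_{H^1}^2\simeq D$. By \eqref{e:Pi} and $|1-\zeta|\le y^2/B^2$, we have $\|\Pi v\|\lesssim p^{7/4}+B^{-2}D^{1/2}$. Lemma~\ref{le:L}(iii) then yields
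\[
\rf_3\le-cB^{-2}D+CB^{-3}D+\mathrm n .
\]

\smallskip
\noindent\emph{Estimate of $\rf_4$.} We split $\Psi$ as in Lemma~\ref{le:Psi}. Where $z>0$, we have $|N|\lesssim|\e|+|\e|^5$. By the Cauchy--Schwarz inequality and $\int_{z>0}(1+z)^{-2\theta}dy\lesssim p^{-1}$, the contribution of $\cR$ is bounded by a constant times
\[
p^2D^{\frac12}+p^{10}+p^{\frac72}\cN+p^4\int\psi(\e^2+\e^6).
\]
This is negligible, since $\cN^2\le K/p$.

Next, let $g\in\{\Lambda Q,Q'\}$. By Remark~\ref{rk:loc},
\[
\int\psi(\e_yg'+\Theta\e g-Ng)=\big(\e,\cL g+(\Theta-1)g\big)+o(1)D^{\frac12}+O(p^{10}).
\]
Here $\Theta-1=B^{-2}y+O(B^{-4}|y|^3)$. Both $\cL g$ and $yg$ lie in the range of $\Pi$, by Lemma~\ref{le:L}(i) and $yQ'=\Lambda Q-\frac12Q$. By \eqref{e:Pi}, the integral is therefore $O(p^{7/4}+B^{-4}D^{1/2})$. Multiplying by \eqref{e:m} and using Young's inequality, we get
\[
|\rf_4|\le CB^{-3}D+\mathrm n .
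\]

Altogether,
\[
p^3(p^{-3}\cF)_s\le-K-(cB^{-2}-CB^{-3})D+o(1)(K+D)+C_Bp^{\frac72}.
\]
Taking $B$ large and then $A$ large proves \eqref{dF}.

\smallskip
\noindent\emph{Proof of \eqref{coF}.} This time, let $v=z^3\e$. Since $p^2z^4\le pz^6+p^4$,
\[
\|v_y-z^3\e_y\|^2\simeq p^2\int z^4\e^2\lesssim p\,\cN^2+p^4 .
\]
Hence $\|v\|_{H^1}^2=(1+o(1))\cN^2+O(p^{7/2})$. By \eqref{GN}, we also get $\int\psi\e^6\le o(1)\cN^2+Cp^4$. Where $z>0$, we have
\[
|2G-5Q^4\e^2|\lesssim p\e^2+\e^6 .
\]
This follows from Remark~\ref{rk:loc} on $I$, and from $|W|+Q\lesssim p$ outside $I$. As $|\Theta-1|\le B^{-1}$, we obtain
\[
\cF=(\cL v,v)+O(B^{-1})\cN^2+O(p^{\frac72}).
\]
Finally, $\|\Pi v\|\lesssim p^{7/4}$ by \eqref{e:Pi}, because $|v-\e|\lesssim p^2|y|$ on $I$. For $B$ large, Lemma~\ref{le:L}(ii) gives \eqref{coF}.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:main}}
The constant $B$ is now fixed.

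\smallskip
\noindent\emph{Bound on the remainder.} By \eqref{init} and \eqref{coF}, $(p^{-3}\cF)(0)\lesssim1$. Integrating \eqref{dF} and using \eqref{e:int}, we find $p^{-3}\cF\le Cp^{-1/2}$. By \eqref{coF},
\[
\cN^2+|\cF|\lesssim p^{\frac52}.
\]
Since $|p_s|\lesssim p^2$, \eqref{dF} now gives $\cF_s+\frac12K\le Cp^{7/2}$. Integrating again, we get
\begin{equation}\label{intK}
\int_{s_1}^{s_2}K\,ds\lesssim p^{\frac52}(s_1).
\end{equation}

\smallskip
\noindent\emph{Value of the local energy.} We have $\lambda^2e=\int\chi(1+py)(\frac12U_y^2-\frac16U^6)\,dy$. Expand $U=Q+\rho$. In the terms of degree $0$ and $1$ in $\rho$, the cutoff can be removed at the cost of $O(p^{10})$, and these terms then add up to $E(Q)-a=-a$. By \eqref{e:Omega},
\[
|\lambda^2e+a|\lesssim p^{10}+\int_\Omega\big(\rho_y^2+Q^4\rho^2+\rho^6\big)\lesssim p^2 .
\]

\smallskip
\noindent\emph{Flux of the local energy.} Apply \eqref{id:E} with $(W,\e,\Psi,\psi)$ replaced by $(0,U,0,\chi(1+py))$. The derivatives of this weight are $O(p)$ and are supported in $J=[-\frac1{2p},-\frac1{4p}]$. On $J$, we have $z\ge\frac14$, $|U|\lesssim p$ and $|W_y|+|W_{yy}|\lesssim p^2$. Therefore
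\[
\lambda^2|e_s|\lesssim p\int_J\big(U_{yy}^2+U_y^2+U^6\big)\lesssim K+p^4 .
\]
Since $\lambda$ is increasing, \eqref{main2} follows from \eqref{intK} and \eqref{e:int}.\qed

\section{Construction of flattening solitons}

\subsection{Choice of the unstable parameter}

\begin{proposition}\label{pr:shoot}
Let $A$ be large. For every $\e_0$ as in \eqref{data1}, there is $\mu$ as in \eqref{data1} such that the solution with initial data \eqref{data2} satisfies $T^\star=+\infty$.
\end{proposition}

\begin{proof}
Let $\mathcal M=[-\frac34A^{-7/4},\frac34A^{-7/4}]$, and define
\[
\mathcal M_\pm=\Big\{\mu\in\mathcal M:\ \pm a(t)>\tfrac12p^{\frac74}(t)\mbox{ for some }t<T^\star(\mu)\Big\}.
\]
Both sets are open in $\mathcal M$, by continuous dependence. Each contains an endpoint of $\mathcal M$, since $a(0)=\mu$ and $p(0)=A^{-1}$.

They are also disjoint. Otherwise, for some $\mu$, there are times $t_1<t_2<T^\star$ at which $|a|>\frac12p^{7/4}$ and $a$ has opposite signs. By \eqref{main1}, $e(t_1)$ and $e(t_2)$ have opposite signs, and
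\[
|e(t_2)-e(t_1)|\ge|e(t_1)|\ge\tfrac14\lambda^{-2}(t_1)\,p^{\frac74}(t_1).
\]
For large $A$, this contradicts \eqref{main2}.

Since $\mathcal M$ is connected, there is $\mu\in\mathcal M\setminus(\mathcal M_+\cup\mathcal M_-)$. For this value, \eqref{e:global}, Lemma~\ref{le:mod} and \eqref{main1} show that on $[0,T^\star)$,
\[
\|\rho\|\le\frac\alpha2,\quad\sigma\ge A,\quad\frac34\le\frac{\lambda^{\frac12}}{h(\sigma)}\le\frac32,\quad\|\e\|_{H^1(\Omega)}\le4^3\cN\le\frac12p^{\frac98},\quad|a|\le\frac12p^{\frac74}.
\]
Suppose that $T^\star<\infty$. Since $\sigma_t=\lambda^{-2}(1+m_2)\le2$, the increasing functions $\sigma$ and $\lambda$ have finite limits at $T^\star$. By \eqref{e:global}, $u$ is bounded in $H^1$, so it exists beyond $T^\star$. The inequalities above and \eqref{ortho} still hold at $T^\star$. Thus $u\in\cT$ and \eqref{BS} hold slightly after $T^\star$, a contradiction.
\end{proof}

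\subsection{Proof of Theorem~\ref{th:1}}
Let $u$ be given by Proposition~\ref{pr:shoot}, for instance with $\e_0=0$, and set $T_\delta=\beta A$. Since $\frac1\beta=1+2\gamma$,
\begin{equation}\label{sig}
\frac d{dt}\Big(\frac\sigma A\Big)^{\frac1\beta}=\frac{1+m_2}{T_\delta}\,\frac{h^4(\sigma)}{\lambda^2}.
\end{equation}
By \eqref{BS}, it follows that $\sigma/A\simeq(1+t/T_\delta)^\beta$. Then \eqref{e:p} gives
\[
p\simeq A^{-1}(1+t/T_\delta)^{-\frac{3\beta-1}2}\to0\quad\mbox{as $t\to+\infty$.}
\]
As $h(\sigma)\to\infty$, integrating the first relation in \eqref{e:law} shows that $\lambda^{1/2}\sim h(\sigma)$. The right side of \eqref{sig} therefore tends to $1/T_\delta$, and
\[
\sigma(t)\sim A\Big(\frac t{T_\delta}\Big)^\beta=\frac{T_\delta}\beta\Big(\frac t{T_\delta}\Big)^\beta,\qquad
\lambda(t)\sim\Big(\frac{\sigma(t)}A\Big)^\gamma\sim\Big(\frac t{T_\delta}\Big)^{\frac{1-\beta}2}.
\]

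The translated solution $u(t,\cdot+A)$ has the form required in the theorem, with
\[
\ell=\lambda,\qquad x(t)=\sigma(t)-A,\qquad w(t,x)=\lambda^{-\frac12}\rho\Big(t,\frac{x-x(t)}\lambda\Big),
\]
and \eqref{th:param} holds. Its initial value is $Q+w(0)$. By \eqref{e:global},
\[
\sup_{t\ge0}\|w(t)\|_{H^1}^2=\sup_{t\ge0}\big(\|\rho\|^2+\lambda^{-2}\|\rho_y\|^2\big)\lesssim A^{-1},
\]
and the left side is at most $\delta^2$ when $A$ is large. Finally, $x>\frac12x(t)$ implies $x+A>\frac12\sigma(t)$. By $\lambda\ge1$ and \eqref{e:Omega},
\[
\|w(t)\|_{H^1(x>\frac12x(t))}^2\le\|\rho\|_{H^1(\Omega)}^2\lesssim p\to0 .
\]
This proves \eqref{th:w} and the theorem.\qed

\end{document}
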